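\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{\mathcal C}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{Inverse curvature evolution of non-compact convex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study complete non-compact convex hypersurfaces of $\R^{n+1}$ which expand with
speed $1/f$, for a class of concave and inverse concave curvature functions $f$
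containing all the quotients $(\sigma_k/\sigma_l)^{1/(k-l)}$. An existence theory was
previously available only when $f$ is the mean curvature. We determine exactly which
$C^{1,1}_{\rm loc}$ convex hypersurfaces can be evolved, and show that the
{\em maximal time of existence} $T$ depends only on the {\em tangent cone at infinity}.
The dimension of this cone and the lines it contains decide whether $T$ is zero,
positive and finite, or infinite. When $T$ is finite the solution is unique among all
convex solutions. The proofs combine conical barriers with a global bound on the speed,
which reflects the {\em ultra-fast diffusion} present in all these flows.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $F_t:M^n\to\R^{n+1}$ be a family of embeddings with convex images $M_t$, and let
$f$ be a symmetric function of the principal curvatures
$\kappa=(\kappa_1,\dots,\kappa_n)$, homogeneous of degree one. The
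{\em inverse curvature flow} associated with $f$ is the equation
\be\label{eqn-flow}
\frac{\partial}{\partial t}F=\frac1{f(\kappa)}\,\nu ,
\ee
where $\nu$ is the outer unit normal. The choice $f=H$ gives the inverse mean
curvature flow.

For closed hypersurfaces there is a general theory. Gerhardt \cite{Ge} and Urbas
\cite{Ur} proved that, for concave $f$, admissible star-shaped initial data exist for
all time and become round. Urbas \cite{Ur2} showed that convexity is preserved when
$f$ is also inverse concave. The flows with $f=\sigma_k/\sigma_{k-1}$ were used by Guan
and Li \cite{GL} to prove quermassintegral inequalities.

Complete non-compact hypersurfaces behave differently. For the mean curvature flow of
entire graphs, Ecker and Huisken \cite{EH1,EH} found estimates that are local in space,
so that the behavior at infinity plays no role in existence. Similar estimates hold for
several fully nonlinear contracting flows \cite{CDKL,LL}. Under \eqref{eqn-flow},
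however, $f$ solves an equation modeled on the ultra-fast diffusion
$\varphi_t=\operatorname{div}(\varphi^{-2}\nabla\varphi)$, and one cannot expect a
local lower bound on $f$. Daskalopoulos and Huisken \cite{DH} discovered what takes its
place when $f=H$. They showed that a convex graph lying between two parallel round
cones, with suitable bounds on $H$, exists exactly as long as the cones do. Choi and
Daskalopoulos \cite{CD} extended this to all $C^{1,1}_{\rm loc}$ convex initial data,
and computed the maximal time from the area of the link of the cone at infinity. Choi
and Hung \cite{CH} then treated singular convex initial data.

These three works concern the mean curvature. For other speeds, non-compact
self-expanders were studied by Chow, Chow and Fong \cite{CCF}, and entire spacelike
solutions in Minkowski space were recently constructed by Li, Wang and Yin \cite{LWY}.
To our knowledge, it has remained open which non-compact convex hypersurfaces of
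$\R^{n+1}$ can be evolved by \eqref{eqn-flow}, and for how long, for every $f$ that is
not a multiple of $H$. This is the question we settle here, for the following class
of speeds.

\medskip

Let $\Gamma\subset\R^n$ be an open convex symmetric cone containing the positive cone
$\Gamma_+$, and let $f\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)$ be symmetric. We
assume the conditions of Gerhardt and Urbas:
\begin{enumerate}
\item[(F1)] $f$ is concave and homogeneous of degree one, $f>0$ and
$f^i:=\partial f/\partial\kappa_i>0$ in $\Gamma$, and $f=0$ on $\partial\Gamma$;
\item[(F2)] $f_*(r):=1/f(r_1^{-1},\dots,r_n^{-1})$ is concave on $\Gamma_+$.
\end{enumerate}
We set
$$\gamma_m:=f(\underbrace{1,\dots,1}_{m},0,\dots,0),\qquad
k:=\min\{m:\gamma_m>0\},$$
and call $k\in\{1,\dots,n\}$ the {\em index} of $f$. Our last assumption is a Dini
condition at one point of $\partial\Gamma$:
\begin{enumerate}
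\item[(F3)] the function $g(s):=f(\underbrace{1,\dots,1}_{k-1},s,\dots,s)$ satisfies
$\displaystyle\int_0^1\frac{g(s)}s\,ds<\infty$.
\end{enumerate}
Condition (F3) is automatic if $k=1$ or if $f$ is H\"older continuous at that point.
The main examples are
$$f=(\sigma_k/\sigma_l)^{1/(k-l)},\qquad 0\le l<k\le n,$$
on the cone $\{\sigma_1,\dots,\sigma_k>0\}$. They have index $k$ and satisfy (F1) and
(F2), see \cite{An}. The Newton--Maclaurin inequalities give $g(s)\le Cs^{1/k}$.

By a {\em convex solution} we mean a continuous family of closed convex sets
$K_t\ne\R^{n+1}$ with non-empty interior, whose boundaries $M_t$ form a smooth family
with $\kappa\in\Gamma$ and normal velocity $1/f$. No condition is imposed at infinity.
A solution on $(0,T)$ has {\em initial data} $K$ if $\bigcap_{t>0}K_t=K$. The
{\em tangent cone at infinity} of $K$ is
$$\CC(K):=\{v\in\R^{n+1}:K+v\subset K\}.$$

\begin{thm}\label{thm-main}
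Let $n\ge2$ and let $f$ satisfy {\rm(F1)--(F3)}, with index $k$. Let $K\ne\R^{n+1}$ be
a non-compact closed convex set with non-empty interior and $C^{1,1}_{\rm loc}$
boundary. Let $d$ be the dimension of $\CC(K)$, and $j$ the dimension of the largest
linear subspace contained in $\CC(K)$. Then there is $T\in[0,\infty]$, depending only
on $f$ and $\CC(K)$, with the following properties.
\begin{enumerate}[\rm(i)]
\item There is a convex solution of \eqref{eqn-flow} on $(0,T)$ with initial data $K$,
and there is none on a longer interval.
\item We have
$$\begin{cases}
T=\infty&\text{if } d\le n-k,\\
0<T<\infty&\text{if } d>n-k \text{ and } j<n-k,\\
T=0&\text{if } d>n-k\text{ and } j\ge n-k.
\end{cases}$$
\item If $T<\infty$, the convex solution with initial data $K$ is unique. It is also
unique when $T=\infty$, provided that for some constant $\Lambda$
\be\label{eqn-lip}
\sum_i f^i\kappa_i^2\le\Lambda f^2\qquad\text{on }\Gamma_+ .
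\ee
\end{enumerate}
\end{thm}

Condition \eqref{eqn-lip} holds for every $f$ of index one, since then
$f\ge\gamma_1\max_i\kappa_i$. It also holds for $f=\sigma_k/\sigma_{k-1}$, where the
left side equals $kf^2-(k+1)\sigma_{k+1}/\sigma_{k-1}$.

\begin{cor}\label{cor-main}
Let $f$, $K$ and $T$ be as in Theorem \ref{thm-main}.
\begin{enumerate}[\rm(i)]
\item If $k=n$, as for $f=\sigma_n^{1/n}$ or $f=\sigma_n/\sigma_{n-1}$, there is no
non-compact convex solution on any open time interval.
\item Let $k<n$. Suppose that $\Sigma_t\subset S^n$, $0\le t<T^*$, are smooth closed
strictly convex hypersurfaces which expand with speed
$1/f(\kappa_1,\dots,\kappa_{n-1},0)$ and converge to an equator as $t\to T^*$. If
$\partial\CC(K)$ is the cone over $\Sigma_0$, then $T=T^*$.
\item Let $k<n$ and let $\CC(K)$ be a round cone of half-angle $\theta\in(0,\pi/2)$.
Then
$$T=\gamma_{n-1}\log\frac1{\sin\theta}.$$
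If moreover $K$ lies between two translates of $\CC(K)$, then $M_t$ converges to a
hyperplane in $C^1_{\rm loc}$ as $t\to T$.
\end{enumerate}
\end{cor}

For the convergence of expanding flows in the sphere to an equator see \cite{Ge2,MS}.

\begin{rem}[The role of the index]
For $f=H$, parts (i) and (ii) of Theorem \ref{thm-main} are due to Choi and
Daskalopoulos \cite{CD}. For other speeds the critical dimension $n-k$ changes with
$f$. Under the flow by $f=\sigma_2^{1/2}$, for instance, a paraboloid exists for all
time if $n\ge3$ and cannot be evolved at all if $n=2$. The initial hypersurface may
have $f=0$ on large sets, and this affects neither $T$ nor the smoothness of $M_t$.
\end{rem}

\begin{rem}[The method]
We follow the principle of \cite{DH}: cones control the solution at infinity, and this
control passes to the interior through a global lower bound on the curvature. The
quantity bounded in \cite{DH} is the product of $H$, a height function and a solution
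of the linearized flow. We estimate a product $f\,\zeta\,\la F-x_0,\nu\ra$ of the same
kind. As in \cite{CD}, we use the maximum principle on compact approximations rather
than Moser iteration.

Three features of the mean curvature are lost. The area no longer grows like $e^t$, so
it cannot measure the lifetime of a cone. The zero order coefficient of the linearized
flow may be unbounded. Finally, an upper bound on $f$ need not control the second
fundamental form. We deal with these in Section \ref{sec-cone}, Section
\ref{sec-speed} and Proposition \ref{prop-above} respectively.
\end{rem}

\begin{rem}[What is not proved]
If $T=\infty$ and \eqref{eqn-lip} fails, our solution is contained in every other one,
but we do not know that it is unique. We also do not determine the limit of $M_t$ as
$t\to T$ for a general cone at infinity.
\end{rem}

\section{Evolution equations and preliminaries}\label{sec-prelim}

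In Sections \ref{sec-prelim}--\ref{sec-unique} we allow $n=1$ and compact sets,
because splitting off lines lowers the dimension. The letter $K$ denotes a closed
convex set with non-empty interior. An {\em oval} is a compact convex set with smooth
uniformly convex boundary.

If $K$ is {\em line-free}, that is, contains no line, then some linear function is
positive on $\CC(K)\setminus\{0\}$. We will often use the following fact, for a closed
convex cone $D$ with non-empty interior:
\be\label{eqn-translate}
\CC(K)\setminus\{0\}\subset\inte D\quad\Longrightarrow\quad
K\text{ lies in a translate of }D .
\ee
Indeed, $K\setminus D$ is then bounded, so $K+v\subset D$ for a suitable
$v\in\inte D$. In particular, a line-free $K$ lies in a translate of a round cone of
half-angle less than $\pi/2$.

We regard $f$ as a function of symmetric bilinear forms through their eigenvalues. It
is then monotone and concave \cite{CNS}, and we write $f^{ij}$ and $f^{pq,rs}$ for its
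derivatives. By concavity and homogeneity,
\be\label{eqn-concave}
f(A+B)\ge f(A)+f(B)\quad(A,B\in\overline\Gamma),\qquad
f^{ij}(A)B_{ij}\ge f(B)\quad(A\in\Gamma,\ B\in\overline\Gamma).
\ee
Every form in $\Gamma$ has positive trace. A non-negative form belongs to $\Gamma$
exactly when its rank is at least $k$.

Along a solution we set
$$\psi:=\frac1f,\qquad a:=\psi^2\sum_if^i\kappa_i^2,\qquad
\Box:=\frac\partial{\partial t}-\psi^2f^{ij}\nabla_i\nabla_j .$$

\begin{lem}\label{lem-evol}
Let $x_0\in\R^{n+1}$, let $S:=\la F-x_0,\nu\ra$, and let $\zeta$ be a smooth function
on $\R^{n+1}$, evaluated along $F$. Then, in an orthonormal frame,
\begin{enumerate}[\rm(1)]
\item $\Box\psi=a\psi$ and $\Box S=aS$;
\item $\Box\zeta=2\psi\,D_\nu\zeta-\psi^2f^{ij}D^2_{ij}\zeta$;
\item $\Box h^i_j=\psi^2f^{pq,rs}\nabla_ih_{pq}\nabla_jh_{rs}
-2\psi^3\nabla_if\nabla_jf+a\,h_{ij}-2\psi\,h_{il}h_{lj}$.
\end{enumerate}
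\end{lem}

\begin{proof}
We have $\partial_t\nu=-\nabla\psi$ and
$\partial_th^i_j=-\nabla_i\nabla_j\psi-\psi h_{il}h_{lj}$. Combine these with Euler's
relation $f^{ij}h_{ij}=f$ and the identities
\begin{gather*}
\nabla_i\nabla_jS=\la F-x_0,\nabla h_{ij}\ra+h_{ij}-h_{il}h_{lj}S,\qquad
\nabla_i\nabla_j\zeta=D^2_{ij}\zeta-h_{ij}D_\nu\zeta,\\
f^{pq}\nabla_i\nabla_jh_{pq}=f^{pq}\nabla_p\nabla_qh_{ij}
+f^{pq}h_{pl}h_{lq}h_{ij}-f\,h_{il}h_{lj}. \qedhere
\end{gather*}
\end{proof}

\begin{thm}[Urbas \cite{Ur2}]
If $f$ satisfies {\rm(F1)} and {\rm(F2)}, then every oval $L$ has a unique smooth
evolution $L_t$ by \eqref{eqn-flow}. It exists for all $t\ge0$ and consists of ovals.
\end{thm}

For $n=1$ this is elementary, since the support function solves a linear equation.

\begin{prop}[Comparison with ovals]\label{prop-comp}
Let $L$ be an oval.
\begin{enumerate}[\rm(i)]
\item Let $D_t$ be an increasing continuous family of closed convex sets with
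$L\subset\inte D_0$. Assume that for $t>0$, near each boundary point with an interior
tangent ball, the family is smooth, has $\kappa\in\Gamma$, and has normal velocity at
least $1/f$. Then $L_t\subset D_t$.
\item Let $E_t$ be a smooth family of ovals with normal velocity at most $1/f$ and
$E_0\subset\inte L$. Then $E_t\subset L_t$.
\end{enumerate}
\end{prop}

\begin{proof}
Replace $L_t$ by $L_{(1-\e)t}$ in (i) and by $L_{(1+\e)t}$ in (ii). At a first point
of contact the inner hypersurface has the larger curvatures, so it is strictly slower
than the outer one. This is impossible. Now let $\e\to0$.
\end{proof}

We define the {\em minimal flow} of $K$ by
$$\Phi_tK:=\text{the closure of }\ \bigcup\{L_t:\ L\subset\inte K\text{ an oval}\}.$$
The union is directed, so $\Phi_tK$ is convex. It may be all of $\R^{n+1}$.

\begin{lem}\label{lem-phi}
The set $\Phi_tK$ is increasing in $t$ and in $K$, and $\Phi_t$ commutes with rigid
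motions and dilations. Moreover:
\begin{enumerate}[\rm(1)]
\item $\Phi_{s+t}=\Phi_t\Phi_s$, and $\Phi_tL=L_t$ for ovals. In particular
$\Phi_tB_R=e^{t/\gamma_n}B_R$ for closed balls centered at the origin.
\item Every convex solution with initial data $K$ contains $\Phi_tK$ at time $t$.
\item If $A$ is an invertible linear map and $\lambda:=\|A\|\,\|A^{-1}\|$, then
$\Phi_t(AK)\subset A\,\Phi_{\lambda^2t}K$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertions and the identity $\Phi_tL=L_t$ follow from Proposition
\ref{prop-comp} and the invariance of \eqref{eqn-flow} under dilations. By translation
invariance, strict inclusions between ovals persist. So the ovals $L_s$ with
$L\subset\inte K$ lie in $\inte\Phi_sK$, and every compact subset of $\inte\Phi_sK$
lies in one of them. This gives (1). Part (2) follows from Proposition
\ref{prop-comp}(i).

For (3) we may assume that the singular values of $A$ lie in $[1,\lambda]$. Let $u_L$
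be the support function of an oval $L$, homogeneous of degree one. The non-zero
eigenvalues of $D^2u_L$ at a unit vector are the principal radii $r$, and
\eqref{eqn-flow} reads $\partial_tu=f_*(r)$ on the unit sphere. For $|\xi|=1$ and
$\eta:=A^T\xi/|A^T\xi|$ we have
$$u_{AL}(\xi)=|A^T\xi|\,u_L(\eta),\qquad
D^2u_{AL}(\xi)=|A^T\xi|^{-1}A\,D^2u_L(\eta)\,A^T .$$
Since $|A^T\xi|\ge1$, the ordered radii of $AL$ at $\xi$ are at most $\lambda^2$ times
those of $L$ at $\eta$. Hence $AL_{\lambda^2t}$ has normal velocity at least $1/f$,
and Proposition \ref{prop-comp}(i) applies.
\end{proof}

\begin{lem}[Splitting]\label{lem-split}
Let $K=\R^j\times K'$. If $j>n-k$, no convex solution contains $K$. If $j\le n-k$, the
function $f'(\kappa):=f(\kappa,0,\dots,0)$ of $n-j$ variables satisfies
{\rm(F1)--(F3)} with the same index $k$. The convex solutions containing $K$ are then
the products of $\R^j$ with the convex solutions for $f'$ containing $K'$.
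\end{lem}

\begin{proof}
A closed convex set containing $K$ splits off $\R^j$, so its boundary has at most
$n-j$ non-zero curvatures. This proves the first and last assertions. If $n-j\ge k$,
the slice $\{\kappa:(\kappa,0)\in\Gamma\}$ contains the positive cone, and (F1) holds
on it. Condition (F2) follows by sending $j$ radii to infinity, and (F3) by
monotonicity.
\end{proof}

We end this section with a local bound on the curvature. It replaces the local bound
on $H$ in \cite{DH}, and it requires no bound on the speed. The linear cut-off is the
one used in \cite{CDKL}. The treatment of the third derivatives follows Sheng, Urbas
and Wang \cite{SUW}.

\begin{prop}[Local bound from above on the curvature]\label{prop-above}
Let $L$ be an oval containing $B_{2r}(0)$, let $|e|=1$, and set
$\eta(x):=\rho-\la x,e\ra$. Suppose that $L_{t_1}\cap\{\eta\ge0\}\subset B_R(0)$.
Then the largest principal curvature $\kappa_1$ satisfies
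$$\eta^4\kappa_1\le C(n,r,R,\rho)\Big(1+\sup_{\partial L\cap\{\eta\ge0\}}\kappa_1\Big)
\qquad\text{on }\partial L_t\cap\{\eta\ge0\},\quad0\le t\le t_1 .$$
\end{prop}

\begin{proof}
Let $S:=\la F,\nu\ra$, so that $2r\le S\le R$ where $\eta\ge0$. Consider the maximum
of
$$\log\kappa_1+4\log\eta-\log(S-r)$$
over $\{\eta>0,\ 0\le t\le t_1\}$. We may assume that it is attained at a positive
time, and it suffices to bound $\eta\kappa_1$ there. As usual we diagonalize $h_{ij}$
at that point and compute with $h^1_1$ in place of $\kappa_1$. Set
$$p_i:=\nabla_i\log h^1_1,\qquad q_i:=\nabla_i\log\eta,\qquad
s_i:=\nabla_i\log(S-r).$$
Then $p_i+4q_i=s_i$, $|q_i|\le1/\eta$ and $|s_i|\le\kappa_1R/r$.

Let $J:=\{i:f^i>4f^1\}$. The formula for the second derivatives of a symmetric
function \cite{An}, the concavity of $f$ and the Codazzi equations give
$$f^{pq,rs}\nabla_1h_{pq}\nabla_1h_{rs}
\le-2\sum_{i\in J}\frac{f^i-f^1}{\kappa_1-\kappa_i}(\nabla_ih_{11})^2
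\le-\frac32\,\kappa_1\sum_{i\in J}f^ip_i^2 ,$$
where we used $\kappa_i\ge0$. By Lemma \ref{lem-evol}, at the maximum
\begin{align*}
0\le{}&-\frac{r}{S-r}\,a-2\psi\kappa_1+\frac{8\psi}\eta
+\psi^2\sum_{i\notin J}f^i\big(p_i^2+4q_i^2-s_i^2\big)\\
&+\psi^2\sum_{i\in J}f^i\big(-\tfrac12p_i^2+4q_i^2-s_i^2\big).
\end{align*}
The last sum is non-positive, because
$4q_i^2=\frac14(s_i-p_i)^2\le\frac12(s_i^2+p_i^2)$. For $i\notin J$ we use
$p_i^2+4q_i^2-s_i^2=20q_i^2-8s_iq_i$ and $f^i\le4f^1$. Since
$a\ge\psi^2f^1\kappa_1^2$, we obtain
$$0\le\psi^2f^1\Big(-\frac rR\,\kappa_1^2+\frac{80n}{\eta^2}
+\frac{32nR\,\kappa_1}{r\,\eta}\Big)+2\psi\Big(\frac4\eta-\kappa_1\Big).$$
Hence $\eta\kappa_1\le C(n,R/r)$ at the maximum.
\end{proof}

\section{Conical barriers and the critical time}\label{sec-cone}

For a line-free $K$ we define the {\em critical time}
$$T(K):=\sup\{t\ge0:\Phi_tK\text{ is line-free}\}.$$
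We will determine its properties by means of three barriers. The first generalizes the
conical solutions of \cite{DH}. Let $1\le m\le n$, write
$x=(w,y,z)\in\R^{n-m}\times\R^m\times\R$, and set
$$Z^m_\e(\theta):=\big\{\sqrt{\e^2|w|^2+|y|^2}\le z\tan\theta\big\},\qquad
0<\e\le1,\quad0<\theta<\pi/2 .$$
These cones are line-free. For $m=n$ we get the round cone, which we denote by
$Z(\theta)$. We let $Z(\pi/2)$ be the half-space $\{z\ge0\}$.

\begin{lem}[Outer cones]\label{lem-outer}
Let $m\ge k+1$, and define $\theta(t)$ by
$\sin\theta(t)=e^{t/\gamma_{m-1}}\sin\theta_0$. As long as $\theta(t)<\pi/2$,
$$\Phi_tZ^m_\e(\theta_0)\subset Z^m_\e(\theta(t)).$$
\end{lem}

It is essential that $\theta(t)$ does not depend on $\e$.

\begin{proof}
The slope $\alpha:=\tan\theta$ satisfies $\alpha'=\alpha(1+\alpha^2)/\gamma_{m-1}$.
Let $\rho:=\sqrt{\e^2|w|^2+|y|^2}$ and $G:=\rho-\alpha z$. Then $G$ is convex and
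$|DG|^2\le1+\alpha^2$. At a boundary point other than the vertex, the vectors
$(0,v,0)$ with $v\perp y$ are tangent, and on them $D^2G=|v|^2/\rho$. So at least
$m-1$ principal curvatures are no smaller than $1/(\rho|DG|)$. The normal velocity is
therefore
$$\frac{\alpha'z}{|DG|}=\frac{(1+\alpha^2)\rho}{\gamma_{m-1}|DG|}
\ge\frac{\rho\,|DG|}{\gamma_{m-1}}\ge\frac1f .$$
The vertex has no interior tangent ball, so Proposition \ref{prop-comp}(i) applies.
\end{proof}

The second barrier shows that flat pieces of dimension $n-k+1$ thicken at once. This
is the only place where (F3) is used.

\begin{lem}[Instant thickening]\label{lem-fat}
For each $t>0$ there is $b_t>0$ with the following property. If $\inte K$ contains a
closed $(n-k+1)$-dimensional disc with center $p$ and radius $\rho$, then
$B_{b_t\rho}(p)\subset\Phi_tK$. In particular, if $\dim\CC(K)>n-k$, then
$\CC(\Phi_tK)$ has non-empty interior for all $t>0$.
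\end{lem}

\begin{proof}
We may assume that the disc is the unit disc of the first factor of
$\R^{n-k+1}\times\R^k$. For $0<b\le1/4$, consider the ellipsoid with support function
$$u(\xi,\eta)=\sqrt{c^2|\xi|^2+b^2|\eta|^2},\qquad c^2:=1-2b .$$
At a unit vector we have $b\le u\le c$. The principal curvatures there are $u/b^2$
with multiplicity $k-1$, $u/c^2$ with multiplicity $n-k$, and $u^3/(b^2c^2)$. Hence
$$f\le\frac u{b^2}\,g\Big(\frac{u^2}{c^2}\Big).$$
Let $b$ evolve by $b'=b/g(2b)$. Then $uu_t\le b'\,(b-|\xi|^2)$. Where $|\xi|^2\ge b$
this gives $u_t\le0$. Where $|\xi|^2<b$ we have $u^2/c^2\le b+2b^2\le2b$, and so
$$u_t\le\frac{b^2}{u\,g(2b)}\le\frac1f .$$
If $b(0)$ is small, the initial ellipsoid lies in $\inte K$. By Proposition
\ref{prop-comp}(ii), the ellipsoids then lie in the minimal flow of $K$ as long as
$b\le1/4$. By (F3) we can choose $b_t\in(0,1/4]$ with $\int_0^{b_t}g(2s)\,ds/s\le t$.
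Then $b$ reaches $b_t$ before time $t$, however small $b(0)$ is. This proves the first
assertion.

For the second, take an $(n-k+1)$-dimensional disc $\Delta\subset\CC(K)$ and a point
$q\in\inte K$. Apply the first assertion to $q+\lambda\Delta$ and let
$\lambda\to\infty$.
\end{proof}

\begin{lem}[Inner cones]\label{lem-inner}
Suppose that $Z(\theta_0)\subset\CC(K)$ for some $\theta_0\in(0,\pi/2]$, and that
$\Phi_tK\ne\R^{n+1}$ for some $t>0$. Then $k<n$, we have
$e^{t/\gamma_{n-1}}\sin\theta_0\le1$, and $\CC(\Phi_tK)$ contains the cone $Z(\theta)$
with $\sin\theta=e^{t/\gamma_{n-1}}\sin\theta_0$.
\end{lem}

\begin{proof}
For $0\le s\le t$ let $\vartheta(s)\le\pi/2$ be the largest angle such that
$Z(\vartheta(s))\subset\CC(\Phi_sK)$. This function is non-decreasing. Fix $s<t$,
write $\vartheta=\vartheta(s)$, and let $x_0$ be a unit vector in
$\partial Z(\vartheta)$. Define
$$E:=\big\{|y|\cos\vartheta-z\sin\vartheta+\delta|x-x_0|^2+N|x-x_0|^4\le0\big\},$$
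where $\delta>0$ and $N>\sin^{-3}\vartheta$. Every point of $E$ satisfies
$N|x-x_0|^3\le1$, so $E$ avoids the axis. Thus $E$ is an oval contained in
$Z(\vartheta)$ and tangent to it at $x_0$. At that point $f$ takes the value
$$f_\delta:=f(\cot\vartheta+2\delta,\dots,\cot\vartheta+2\delta,2\delta).$$

For $q\in\inte\Phi_sK$ and all $\lambda>0$ we have $q+\lambda E\subset\inte\Phi_sK$.
Hence $q+\lambda E_\tau\subset\Phi_{s+\tau}K$, and therefore
$E_\tau\subset\CC(\Phi_{s+\tau}K)$. The trajectory starting at $x_0$ makes the angle
$\vartheta+\tau/f_\delta+o(\tau)$ with the axis. The same applies to all rotations of
$E$ about the axis. Since $\CC(\Phi_{s+\tau}K)$ is convex and is not the whole space,
we conclude that
$$\vartheta(s+\tau)\ge\vartheta(s)+\tau/f_\delta+o(\tau)\qquad\text{as }\tau\to0^+ .$$

Now $f_\delta\to\gamma_{n-1}\cot\vartheta$ as $\delta\to0$, and a monotone function
has a finite derivative almost everywhere. So $\gamma_{n-1}>0$, and
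$(\log\sin\vartheta)'\ge1/\gamma_{n-1}$ almost everywhere. Since $\log\sin\vartheta$
is non-decreasing, we may integrate this inequality, and the lemma follows.
\end{proof}

\begin{cor}\label{cor-slices}
If $k=n$ and $K$ is non-compact, then $\Phi_tK=\R^{n+1}$ for all $t>0$. For general
$k$, each time slice of a convex solution on an open interval has the form
$\R^{n-m}\times K'$, where $m\ge k$ and $K'\subset\R^{m+1}$ is line-free. If $m=k$,
then $K'$ is compact.
\end{cor}

\begin{proof}
The first assertion follows from Lemma \ref{lem-fat} on $[0,t/2]$ and Lemma
\ref{lem-inner} on $[t/2,t]$. Lemma \ref{lem-split} gives $m\ge k$. If $m=k$, then
$K'$ evolves for a positive time by a speed whose index equals its number of
variables. By the first assertion and Lemma \ref{lem-phi}(2), $K'$ is compact.
\end{proof}

\begin{prop}[The critical time]\label{prop-T}
Let $K$ be line-free and $d:=\dim\CC(K)$.
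\begin{enumerate}[\rm(i)]
\item If $d\le n-k$, then $T(K)=\infty$. If also $d\ge1$, then for all $t_1,\beta>0$
there are Euclidean coordinates $(w,y,z)$ with $y\in\R^{k+1}$, and a constant $C$,
such that
\be\label{eqn-thin}
\Phi_{t_1}K\subset\{z\ge1,\ |y|\le\beta z,\ |w|\le Cz\}.
\ee
\item If $d>n-k$ and $k=n$, then $T(K)=0$.
\item If $d>n-k$ and $k<n$, then $0<T(K)<\infty$, and $T(K)$ depends only on $\CC(K)$.
\item No convex solution with initial data $K$ exists on $(0,T')$ with $T'>T(K)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) If $d=0$, then $K$ is compact and we compare with balls. Otherwise, choose a
subspace of dimension $n-k$ containing $\CC(K)$. Take coordinates in which it is
$\{y=0\}$ and $z>0$ on $\CC(K)\setminus\{0\}$. For every $\theta_0>0$ there is $\e>0$
with $\CC(K)\setminus\{0\}\subset\inte Z^{k+1}_\e(\theta_0)$. Choose $\theta_0$ so
small that $\tan\theta(t_1)\le\beta$ in Lemma \ref{lem-outer}. That lemma and
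\eqref{eqn-translate} give \eqref{eqn-thin} after a translation. In particular
$\Phi_{t_1}K$ is line-free.

(ii) This is contained in Corollary \ref{cor-slices}.

(iii) Lemma \ref{lem-outer} with $m=n$ gives $T(K)>0$. Lemmas \ref{lem-fat} and
\ref{lem-inner} give $T(K)<\infty$.

Let $\hat K$ have the same cone at infinity as $K$, and let $0<\tau<T(\hat K)$. The
cone $D:=\CC(\Phi_\tau\hat K)$ is line-free, contains $\CC(K)$, and has non-empty
interior by Lemma \ref{lem-fat}. Choose $v\in\inte D$ and a linear function $\ell$
which is positive on $D\setminus\{0\}$. For small $\delta>0$ define $A$ by
$A^{-1}x:=x+\delta\ell(x)v$. Then $D\setminus\{0\}\subset\inte AD$. By
\eqref{eqn-translate}, $K$ lies in a translate of $A\Phi_\tau\hat K$. By Lemma
\ref{lem-phi}, $\Phi_tK$ lies in a translate of $A\Phi_{\tau+\lambda^2t}\hat K$, where
$\lambda\to1$ as $\delta\to0$. Letting $\delta\to0$ and then $\tau\to0$ gives
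$T(K)\ge T(\hat K)$. The reverse inequality follows by symmetry.

(iv) In case (ii) this follows from Corollary \ref{cor-slices}. It remains to consider
case (iii). Write $T=T(K)$.

\begin{claim}\label{claim-lines}
The set $\Phi_TK$ splits off a subspace of dimension $n-k$.
\end{claim}

Suppose not. Then $\Phi_TK=\R^{n-m}\times K'$ with $K'$ line-free and $m\ge k+1$. In
suitable coordinates we have $\CC(\Phi_TK)\subset\{|y|\le z\tan\theta_0\}$, with
$y\in\R^m$ and $\theta_0<\pi/2$. Fix $s<T$, and choose a linear function $\ell$ which
is positive on $\CC(\Phi_sK)\setminus\{0\}$. Define
$$A^{-1}x:=(w,y,z+\delta\ell(x)),$$
with $\delta>0$ so small that $\lambda^2\le2$. On $A^{-1}\CC(\Phi_sK)\setminus\{0\}$
we have the strict inequality $|y|<z\tan\theta_0$. By compactness, this set lies in
$\inte Z^m_\e(\theta_0)$ for some $\e>0$. So $\Phi_sK$ lies in a translate of
$AZ^m_\e(\theta_0)$. By Lemmas \ref{lem-phi} and \ref{lem-outer}, $\Phi_{s+t}K$ is
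line-free whenever
$$2t<\gamma_{m-1}\log(1/\sin\theta_0).$$
This bound does not depend on $s$. Taking $s$ close to $T$ contradicts the definition
of $T$, and proves the claim.

If a convex solution existed beyond $T$, then $K_T\supset\Phi_TK$ would split off
$\R^{n-k}$. By Lemma \ref{lem-fat}, its cone at infinity would have non-empty
interior. This contradicts Corollary \ref{cor-slices}.
\end{proof}

\section{$L^\infty$ estimates on the speed}\label{sec-speed}

We call a smooth ambient function $\zeta$ {\em admissible} on a set if, at each point
of that set, $\zeta>0$ and $-D^2\zeta|_P\in\Gamma$ for every hyperplane $P$. We then
write
$$\mu:=\min_Pf\big(-D^2\zeta|_P\big)>0 .$$
Restriction to a hyperplane lowers the rank of a non-negative form by at most one. So
a positive concave function is admissible if its Hessian has rank at least $k+1$.

The next result is our main a priori estimate. Dividing the speed by the support
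function removes the coefficient $a$, and the weight $\zeta$ supplies a negative term
of higher order.

\begin{prop}[Global bound on the speed]\label{prop-speed}
Let $L_t$, $t_0\le t\le t_1$, be a flow of ovals with $B_r(x_0)\subset L_{t_0}$.
Suppose that $\zeta$ is admissible on $L_{t_1}$, and that on this set
\be\label{eqn-zeta}
\zeta\mu\ge c>0,\qquad|x-x_0|\,|D\zeta|\le\Lambda\,r\,\zeta\mu .
\ee
Then, for $t_0<t\le t_1$,
$$\frac1f\le\Big(8\Lambda+\frac1{\sqrt{c\,(t-t_0)}}\Big)\,
\zeta\,\frac{\la F-x_0,\nu\ra}r .$$
\end{prop}

\begin{proof}
Let $S:=\la F-x_0,\nu\ra\ge r$ and $Q:=r\psi/(S\zeta)$. By Lemma \ref{lem-evol},
$$\Box\log Q=\psi^2\sum_if^i\big((\nabla_i\log\psi)^2-(\nabla_i\log S)^2
-(\nabla_i\log\zeta)^2\big)-\frac{\Box\zeta}\zeta .$$
At a spatial maximum of $Q$ we have $\nabla\log\psi=\nabla\log S+\nabla\log\zeta$.
There the first term equals
$$\frac{2\psi^2}{S\zeta}\sum_if^i\kappa_i\,\la F-x_0,e_i\ra\,D_{e_i}\zeta
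\le\frac{2\psi\,|F-x_0|\,|D\zeta|}{S\zeta},$$
because the numbers $f^i\kappa_i$ are non-negative and add up to $f$. By
\eqref{eqn-concave} and $S\le|F-x_0|$,
$$-\frac{\Box\zeta}\zeta\le\frac{2\psi\,|F-x_0|\,|D\zeta|}{S\zeta}
-\frac{\psi^2\mu}\zeta .$$
We substitute $\psi=QS\zeta/r$ and use \eqref{eqn-zeta} and $S\ge r$. At the maximum
this gives
$$\partial_t\log Q\le\zeta\mu\,Q\,(4\Lambda-Q).$$
Thus $Q_{\max}'\le-\frac c2\,Q_{\max}^3$ whenever $Q_{\max}\ge8\Lambda$, and the
estimate follows by integration.
\end{proof}

To apply this estimate we need suitable approximations. For the rest of this section,
$K$ is line-free, has $C^{1,1}_{\rm loc}$ boundary, and contains $0$ in its interior.

\begin{lem}\label{lem-approx}
There are ovals $L^i\subset\inte K\cap\overline{B_i(0)}$, defined for large $i$, such
that:
\begin{enumerate}[\rm(1)]
\item every compact subset of $\inte K$ lies in $L^i$ for large $i$;
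\item $\CC(K)\cap B_{i/2}(0)\subset\inte L^i$;
\item on each fixed ball, the curvatures of $\partial L^i$ are bounded independently
of $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N(x):=\inf\{\lambda>0:x\in\lambda K\}$. This function is convex and Lipschitz,
vanishes on $\CC(K)$, and is $C^{1,1}_{\rm loc}$ on $\{N>0\}$. Let $\varphi_i$ be a
radial mollifier supported in $B_{1/i}(0)$, and set
$$N_i:=N*\varphi_i+|x|^2/i^2,\qquad L^i:=\{N_i\le1\}.$$
Since $N\le N*\varphi_i\le N+C/i$, the set $L^i$ is an oval with the stated
inclusions, and (1) and (2) hold. On the part of $\partial L^i$ in a fixed ball,
$D^2N_i$ is bounded, and $\la DN_i,x\ra\ge1-N_i(0)\ge1/2$ by convexity. This gives (3).
\end{proof}

\begin{prop}\label{prop-uniform}
Let $0<\tau<t_1<T(K)$. There is a constant $C$, independent of $i$, such that
$$\frac1f\le C\,(1+|F|)^3\qquad\text{on }\partial L^i_t,\quad\tau\le t\le t_1 .$$
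If $T(K)<\infty$, the exponent $3$ can be replaced by $1$.
\end{prop}

\begin{proof}
We have $L^i_{t_1}\subset\Phi_{t_1}K$. We choose $\zeta$ and $x_0$ in Proposition
\ref{prop-speed} according to the dimension $d$ of $\CC(K)$.

{\em Case $d=0$.} Here $\Phi_{t_1}K$ lies in a ball $B_R(0)$. Take
$\zeta:=2R^2-|x|^2$, $t_0=0$, and a fixed ball $B_r(x_0)$ contained in all the $L^i$.

{\em Case $1\le d\le n-k$.} With $y\in\R^{k+1}$, let
$$\zeta:=2z^2-\beta^{-2}|y|^2,\qquad
-D^2\zeta=2\beta^{-2}\big(|dy|^2-2\beta^2dz^2\big).$$
The restrictions of $|dy|^2$ to hyperplanes form a compact subset of $\Gamma$. So we
can fix $\beta$ so small that all restrictions of $-D^2\zeta$ lie in $\Gamma$ and
$\mu\ge1$. Use the coordinates of \eqref{eqn-thin} for this $\beta$, and let $t_0$ and
$B_r(x_0)$ be as in the first case. On $\Phi_{t_1}K$ we have $\zeta\ge z^2\ge1$ and
$|x-x_0|+|D\zeta|\le Cz$. Hence \eqref{eqn-zeta} holds with constants independent of
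$i$.

{\em Case $d>n-k$.} Since $T(K)>0$, we have $k<n$. The set $\Phi_{t_1}K$ is line-free,
so in suitable coordinates it lies in $\{z\ge1,\ |y|\le\beta z\}$, with $y\in\R^n$ and
some $\beta>0$. Let
$$\zeta:=\sqrt{2\beta^2z^2-|y|^2}.$$
This function is concave and its Hessian has rank $n\ge k+1$, so it is admissible. By
homogeneity, $\zeta\mu\ge c$ and $|D\zeta|\le C$ on $\Phi_{t_1}K$.

A fixed center would not give \eqref{eqn-zeta} here, so we let $x_0$ depend on $i$. By
Lemma \ref{lem-approx}(2), $\inte L^i$ contains an $(n-k+1)$-dimensional disc of
radius $ci$. Set $t_0:=\tau/2$. By Lemma \ref{lem-fat}, $L^i_{t_0}$ contains a ball
$B_r(x_0)$ with $r=c\,b_{t_0}\,i$. On the other hand, $L^i_{t_1}$ lies in a ball of
radius $e^{t_1/\gamma_n}i$. So $|x-x_0|\le Cr$ on $L^i_{t_1}$, with $C$ independent of
$i$. This gives \eqref{eqn-zeta}, and Proposition \ref{prop-speed} yields
$1/f\le C\zeta$.
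\end{proof}

\section{Existence up to the critical time}\label{sec-exist}

\begin{thm}\label{thm-exist}
Let $K$ be line-free with $C^{1,1}_{\rm loc}$ boundary, and suppose that $T(K)>0$.
Then $K_t:=\Phi_tK$, $0<t<T(K)$, is a convex solution with initial data $K$.
\end{thm}

\begin{proof}
We may assume that $B_{2r}(0)\subset L^i$ for all $i$, where $L^i$ are the ovals of
Lemma \ref{lem-approx}. By part (1) of that lemma, $L^i_t\to K_t$ in the local
Hausdorff sense. Fix $0<\tau<t_1<T(K)$.

Since $K_{t_1}$ is line-free, there is a unit vector $e$ such that
$K_{t_1}\cap\{\la x,e\ra\le\rho\}$ is bounded for every $\rho$. Proposition
\ref{prop-above} and Lemma \ref{lem-approx}(3) therefore bound the curvatures of
$\partial L^i_t$ from above on every ball, uniformly in $i$ and in $t\le t_1$.
Proposition \ref{prop-uniform} bounds $f$ from below on every ball, for
$\tau\le t\le t_1$. As $f$ vanishes on $\partial\Gamma$, on each ball the curvature
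vectors stay in a compact subset of $\Gamma$.

Let $t\in(\tau,t_1)$ and $x\in\partial K_t$. The evolving ovals contain $B_{2r}(0)$
and move with locally bounded speed. Hence, in a fixed space-time neighborhood of
$(x,t)$ and for large $i$, their boundaries are graphs of convex functions $\bar u^i$
over a ball in $x^\perp$, with uniformly bounded gradients. These functions solve
$$\bar u_t=-\sqrt{1+|D\bar u|^2}\;\big/f(\kappa).$$
By the bounds above, $D^2\bar u^i$ and $\bar u^i_t$ are uniformly bounded, and the
equation is uniformly parabolic along the sequence. It is also concave in
$D^2\bar u$. Krylov's interior $C^{2,\alpha}$ estimate \cite{K} and Schauder theory
bound all derivatives of $\bar u^i$ on a smaller neighborhood. So the convergence is
locally smooth, and $K_t$ is a convex solution on $(0,T(K))$.

It remains to show that $\bigcap_{t>0}K_t=K$. Let $x\notin K$. If $K$ is compact, it
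lies in a closed ball which does not contain $x$, so $x\notin K_t$ for small $t$.
Otherwise $k<n$, since $T(K)>0$. Take a linear function strictly separating $x$ from
$K$, and add a small multiple of one which is positive on $\CC(K)\setminus\{0\}$. This
gives a unit vector $e$ with
$$\inf_K\la e,\cdot\ra>\la e,x\ra,\qquad
\la e,\cdot\ra>0\ \text{ on }\CC(K)\setminus\{0\}.$$
For small $\delta>0$, the set $K$ then lies in a round cone with vertex $x+\delta e$,
axis $e$ and half-angle less than $\pi/2$. By Lemma \ref{lem-outer}, $x\notin K_t$ for
small $t$.
\end{proof}

\section{Uniqueness}\label{sec-unique}

We will compare an arbitrary convex solution with the minimal one. Nothing is known
about the speed of the arbitrary solution at infinity. To localize the comparison we
use a weight which grows faster than any distance between the two solutions. We write
$\la x\ra:=\sqrt{1+|x|^2}$.

\begin{lem}\label{lem-weight}
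Let $D$ be a time slice of a convex solution on an open interval, or a line-free
convex cone if $k<n$. Then there are an admissible function $\zeta$ on $D$ and a
constant $\Lambda$ such that
$$\zeta(x)/|x|\to\infty\ \text{ as }|x|\to\infty\text{ in }D,\qquad
|D\zeta|^2\le\Lambda\,\zeta\mu .$$
\end{lem}

\begin{proof}
By Corollary \ref{cor-slices}, one of the following holds in suitable coordinates.

{\em (a)} $D\subset\{z\ge1,\ |y|\le\beta z\}$, with $y\in\R^m$ and $m\ge k+1$. The
function $\zeta_0:=\sqrt{2\beta^2z^2-|y|^2}$ is concave with Hessian of rank $m$, so
it is admissible. By homogeneity and compactness, the same is true of
$\zeta_1:=\zeta_0^{1+\delta}$ for some small $\delta\in(0,1)$. For the same reason
there is $c>0$ such that $-D^2\zeta_1-cz^{\delta-1}I$ restricts to an element of
$\Gamma$ on every hyperplane.

{\em (b)} $D\subset\{|y|\le R\}$, with $y\in\R^{k+1}$. We set $\zeta_1:=2R^2-|y|^2$
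and $\delta:=1/2$.

In both cases $|D\zeta_1|\le C\la x\ra^\delta$ on $D$, and for some $c>0$ the form
$-D^2\zeta_1-c\la x\ra^{\delta-1}I$ restricts to an element of $\Gamma$ on every
hyperplane. The Hessian of $\la x\ra^{1+\delta}$ is bounded by
$C\la x\ra^{\delta-1}$. So for small $\e>0$ the function
$\zeta:=\zeta_1+\e\la x\ra^{1+\delta}$ is admissible, with
$$\mu\ge c'\la x\ra^{\delta-1},\qquad\zeta\ge\e\la x\ra^{1+\delta},\qquad
|D\zeta|\le C\la x\ra^\delta .\qedhere$$
\end{proof}

\begin{prop}[Comparison from outside]\label{prop-unique}
Let $K$ and $K_t$ be as in Theorem \ref{thm-exist}. Assume that $T(K)<\infty$ or that
\eqref{eqn-lip} holds. If $K'_t$ is a convex solution on $(0,T')$ with $T'\le T(K)$
and with initial data contained in $K$, then $K'_t\subset K_t$ for $0<t<T'$.
\end{prop}

\begin{proof}
Fix $t_1<T'$ and $\tau>0$ with $t_1+\tau<T(K)$.

\begin{claim}\label{claim-G}
There are a constant $\Lambda$ and a continuous function $G(x,t)$, $0\le t\le t_1$,
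which is convex in $x$ and satisfies $K_{t+\tau}=\{G(\cdot,t)\le0\}$, with the
following properties on $\{G>0\}$:
\begin{enumerate}[\rm(1)]
\item $G$ is smooth, $G_t\le0$ and $|DG|\le\Lambda$;
\item at each point there is a unit vector $\omega\in\ker D^2G$ with
$\la DG,\omega\ra=1$;
\item $(-G_t+\Lambda G)\,f\big(D^2G|_{DG^\perp}\big)\ge|DG|^2$.
\end{enumerate}
\end{claim}

If $T(K)<\infty$, then $\CC(K_\tau)$ has non-empty interior by Lemma \ref{lem-fat}.
After a rotation, $K_{t+\tau}$ is the epigraph of an entire function $\bar u(x',t)$
with uniformly bounded gradient. We take $G:=\bar u-x_{n+1}$ and $\omega:=-e_{n+1}$.
The level sets of $G$ are translates of the solution, which gives (3).

If \eqref{eqn-lip} holds, we take $G:=\operatorname{dist}(x,K_{t+\tau})$ and
$\omega:=DG$. Let $\kappa$ be the curvature vector at the nearest point. Then
$-G_t=1/f(\kappa)$, and $D^2G|_{DG^\perp}$ has eigenvalues $\kappa_i(G)$, where
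$\kappa_i(s):=\kappa_i/(1+s\kappa_i)$. By \eqref{eqn-lip}, which extends by continuity
to $\overline{\Gamma_+}\cap\Gamma$,
$$\frac d{ds}\,\frac1{f(\kappa(s))}
=\frac{\sum_if^i\kappa_i(s)^2}{f^2}\le\Lambda .$$
This gives (3) and proves the claim.

\smallskip

Let $\zeta$ be the weight of Lemma \ref{lem-weight} on $K'_{t_1}$. We may assume that
the lemma and the claim hold with the same $\Lambda$. Fix
$A>\Lambda+\Lambda(\Lambda+1)^2$ and $\e>0$, and set
$$\Psi:=G-\vartheta\,\zeta,\qquad\vartheta:=\e\,e^{At}.$$
We will show that $\Psi<0$ on $K'_t$ for $0<t\le t_1$. This holds outside a fixed
ball, because $G$ grows at most linearly. Inside that ball it holds for small $t$,
because $K\subset\inte K_\tau$. So if it fails, there are a first time $t>0$ and a
point $x\in K'_t$ at which $\Psi(\cdot,t)$ attains the maximum value $0$. At this
point $G=\vartheta\zeta>0$.

The form $D^2\Psi=D^2G-\vartheta D^2\zeta$ restricts to an element of $\Gamma$ on
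every hyperplane, so it has positive trace there. Hence $x$ is not an interior point
of $K'_t$. Let $P$, $\nu'$ and $h'$ be the tangent hyperplane, normal and second
fundamental form of $\partial K'_t$ at $x$. Then for some $\lambda\ge0$,
$$D\Psi=\lambda\nu',\qquad D^2\Psi|_P\le\lambda h',\qquad
\Psi_t+\frac\lambda{f(h')}\ge0 .$$
The second inequality forces $\lambda>0$. Since $\Psi_t<0$, we conclude that
\be\label{eqn-upper}
-\Psi_t\;f\big(D^2\Psi|_P\big)\le\lambda^2
\le\big(|DG|+\vartheta|D\zeta|\big)^2 .
\ee

We next bound the left side from below. For $v\in P$ we have
$\la DG,v\ra=\vartheta\la D\zeta,v\ra$. So the vector
$\pi v:=v-\la DG,v\ra\,\omega$ belongs to $DG^\perp$ and satisfies
$$|\pi v|\ge(1-\vartheta|D\zeta|)\,|v|,\qquad D^2G(\pi v,\pi v)=D^2G(v,v).$$
By the min-max principle and \eqref{eqn-concave},
$$f\big(D^2\Psi|_P\big)\ge(1-\vartheta|D\zeta|)_+^2\,
f\big(D^2G|_{DG^\perp}\big)+\vartheta\mu .$$
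Since $G=\vartheta\zeta$ at our point, we also have
$$-\Psi_t=(-G_t+\Lambda G)+(A-\Lambda)\,\vartheta\zeta .$$
The Cauchy--Schwarz inequality, Claim \ref{claim-G} and the choice of $A$ now give
\begin{align*}
\Big(-\Psi_t\,f\big(D^2\Psi|_P\big)\Big)^{1/2}
&\ge|DG|\,(1-\vartheta|D\zeta|)+\vartheta\sqrt{(A-\Lambda)\,\zeta\mu}\\
&>|DG|-\Lambda\vartheta|D\zeta|+(\Lambda+1)\,\vartheta|D\zeta| .
\end{align*}
This contradicts \eqref{eqn-upper}. Thus $\Psi<0$. Letting $\e\to0$ gives
$K'_t\subset K_{t+\tau}$, and we finish by letting $\tau\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm-main} and Corollary \ref{cor-main}}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Write $K=\R^j\times K'$ with $K'$ line-free. If $j>n-k$, there is no solution by Lemma
\ref{lem-split}, and we set $T:=0$.

Otherwise, Lemma \ref{lem-split} reduces the problem to the evolution of $K'$ by $f'$
in dimension $n'=n-j$. The index is still $k$, and $f'$ inherits \eqref{eqn-lip} from
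$f$. The cone $\CC(K')$ is determined by $\CC(K)$ and has dimension $d'=d-j$. We set
$T:=T(K')$. Since
$$d'\le n'-k\iff d\le n-k,\qquad k<n'\iff j<n-k,$$
Proposition \ref{prop-T} gives (ii). It also shows that $T$ depends only on $f$ and
$\CC(K)$, and that no solution exists on a longer interval. Theorem \ref{thm-exist}
provides the solution $\R^j\times\Phi_tK'$ on $(0,T)$, which proves (i). By Lemma
\ref{lem-phi}(2), every convex solution with initial data $K$ contains this one. Under
the assumptions of (iii), Proposition \ref{prop-unique} gives the reverse inclusion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
Part (i) follows from Corollary \ref{cor-slices}.

For (ii), let $\CC_t$ be the solid cone over $\Sigma_t$. It is line-free and solves
\eqref{eqn-flow} away from its vertex. By Proposition \ref{prop-comp}(i) we have
$\Phi_t\CC_0\subset\CC_t$, so $T=T(\CC_0)\ge T^*$ by Proposition \ref{prop-T}(iii).
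Conversely, let $p\in K$. The proof of Proposition \ref{prop-unique} applies to
$K'_t:=p+\CC_t$. Indeed, Lemma \ref{lem-weight} provides the weight, and the first
zero of $\Psi$ cannot occur at the fixed vertex, because $\Psi_t<0$ wherever $G>0$.
So $p+\CC_t\subset K_t$ for $t<T^*$. If $T>T^*$, the line-free set $K_{T^*}$ would
contain a half-space, which is absurd.

For (iii), Lemmas \ref{lem-outer} and \ref{lem-inner} give
$\Phi_tZ(\theta)=Z(\theta(t))$ with $\sin\theta(t)=e^{t/\gamma_{n-1}}\sin\theta$.
Together with Proposition \ref{prop-T}(iii), this is the formula for $T$. Suppose that
$K$ lies between two translates of $Z(\theta)$. We may take these to be coaxial. Then
$M_t$ is the graph of a convex function $\bar u(\cdot,t)$ with
$$|x'|\cot\theta(t)+c_1\le\bar u(x',t)\le|x'|\cot\theta(t)+c_2$$
for two constants $c_1,c_2$. Convexity gives $|D\bar u|\le\cot\theta(t)$, which tends
to zero as $t\to T$. Since $\bar u$ is decreasing in $t$ and bounded below, it
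converges to a constant in $C^1_{\rm loc}$.
\end{proof}

\end{document}
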